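# The Minimax Rate of Meta-Learning in Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harris et al. (2023) showed that players who face $T$ similar zero-sum games, for $m$ rounds each, gain from learning their initialization. Their $1/m$ rate depends on a similarity measure produced by the algorithm's own run. Their bound in terms of Nash equilibria decays only as $m^{-1/2}$, and it needs an exact equilibrium of every past game. We determine the optimal dimension-free rate. Suppose that the games have $\epsilon$-approximate equilibria at mean distance $V$ from a path of length $P$. After normalization, the minimax task-averaged duality gap is
$$\Theta\left(\min\left\{\frac1m,\ \epsilon+\frac1m\left(V+\sqrt{\frac{1+P}{T}}\right)\right\}\right).$$
The upper bound is attained by the last iterate of uncoupled dynamics that see only their own utilities and do not know $\epsilon$, $V$ or $P$. The lower bound holds even for randomized, centralized algorithms that are shown all past games. We also sharpen the regret bound of Harris et al. for optimistic gradient descent, and obtain the optimal dependence on the variance of the equilibria in multiplayer monotone games.

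## 1 Introduction

Equilibrium solvers are often run on many related games, such as one poker endgame with different stacks or one market on successive days. If the equilibria of those games are close, the work done on early games should reduce the cost of later ones.

Harris et al. (2023) formalized this as *meta-learning in games* and gave two guarantees for bilinear saddle-point problems. The first has the fast rate $1/m$, but measures similarity through the players' optimal strategies in hindsight. These depend on the algorithm, and they are typically extreme points, which can jump after an arbitrarily small change in play. The second measures similarity through the Nash equilibria, but it is slower and relies on equilibria supplied from outside. Their lower bound is quadratic in the spread of the equilibria.

This leaves a basic question open: *how much does the similarity of equilibria help players who see only their own utilities?* We answer it up to universal constants.

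### 1.1 Overview of Our Results

Our main result is a matching pair of upper and lower bounds (Theorems 3.1 and 3.4). Table 1 compares them with earlier work. The upper bound improves the dependence on $m$ in the known equilibrium-based guarantees from $m^{-1/2}$ to $m^{-1}$, and it uses no equilibrium oracle.

Our similarity measure is also smaller than the earlier equilibrium-based measures. It selects the most favorable equilibria, allows them to be approximate, lets their center drift, and uses a mean distance in place of a standard deviation.

| Result | Task-averaged gap | Iterate | Remarks |
|---|---|---|---|
| Harris et al. (2023, Thm. 3.1) | $(V_x^2+V_y^2+\frac{\log T}{T})/m$ | average | $V_x,V_y$ depend on the run |
| Harris et al. (2023, Thm. 3.2) | $\sqrt{(V_{\rm NE}^2+\frac{\log T}{T})/m}$ | best | needs exact past equilibria |
| Anagnostides et al. (2023, Prop. A.14) | $\sqrt{(1+P)/(mT)}$ | best | $P$ is the path length of the equilibria |
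| **Theorem 3.1** | $\epsilon+\big(V+\sqrt{(1+P)/T}\big)/m$ | last | optimal by Theorem 3.4 |

*Table 1: Orders of magnitude for unit Lipschitz constant and diameter. The parameters are defined in Section 2.*

We also show that a simple warm start for optimistic gradient descent gives the regret bound of Harris et al. without its logarithm, and with one factor of the hindsight spread replaced by the equilibrium spread (Theorem 3.5). Theorem 3.6 treats general monotone games.

### 1.2 Related Work

The closest works are Harris et al. (2023) and Anagnostides et al. (2023). The latter builds on the study of time-varying games by Zhang et al. (2022), and introduced path lengths of approximate equilibria. Mao et al. (2023) study meta-learning in Markov games, and Sychrovský et al. (2025) train regret minimizers offline.

For a single monotone game, $1/m$ last-iterate rates are known (Cai and Zheng, 2023). Using such a method inside the scheme of Harris et al. would still require exact past equilibria. A small duality gap is no substitute, because it does not imply closeness to an equilibrium.

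For a single learner, online learning of initializations was developed by Khodak et al. (2019) and Denevi et al. (2020). The latter also feed a within-task vector to a linear meta-learner. Sakaue and Oki (2023) learn warm starts close to sets of solutions.

Our base learner uses smoothing and acceleration (Nesterov, 2005; Tseng, 2008), with a shrinking smoothing parameter as in Gilpin et al. (2012). Running such a method through the players' own feedback goes back to Daskalakis et al. (2015). The idea of recovering unplayed utilities by linearity is taken from Cai et al. (2025).

Single-instance lower bounds are known for deterministic saddle-point methods (Ouyang and Xu, 2021) and randomized linear solvers (Dereziński et al., 2026). We give a short direct proof of the version we need. The new part of our lower bound is its dependence on the sequence of games.

## 2 Our Setup: Sequences of Zero-Sum Games

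**Notation.** Norms are Euclidean for vectors and spectral for matrices. We write $\Pi_{\mathcal C}$ for Euclidean projection onto $\mathcal C$. The notation $O(\cdot)$ hides only universal constants.

**The games.** Let $\mathcal X,\mathcal Y$ be nonempty, convex and compact. Let $\mathcal Z=\mathcal X\times\mathcal Y$ have diameter $\Omega>0$, so that $\Omega^2=\Omega_{\mathcal X}^2+\Omega_{\mathcal Y}^2$. Game $t\in\{1,\dots,T\}$ is $\min_x\max_y x^\top A^{(t)}y$, with $\|A^{(t)}\|\le L$. For $z=(x,y)$, put
$$F^{(t)}(z)=\big(A^{(t)}y,\,-(A^{(t)})^\top x\big),\qquad \mathrm{Gap}^{(t)}(z)=\max_{y'\in\mathcal Y}x^\top A^{(t)}y'-\min_{x'\in\mathcal X}x'^\top A^{(t)}y .$$
The gap is convex and nonnegative. Its zero set $\mathcal Z^{(t,\star)}$ is the set of Nash equilibria.

**Online learning.** In round $i\le m$ of game $t$, the players choose a profile $z^{(t,i)}\in\mathcal Z$, and each sees its own component of $F^{(t)}(z^{(t,i)})$. Dynamics are *uncoupled* if each player uses only this feedback, its own strategy set, and common constants. Our common constants are $L$, $\Omega$, $T$ and any upper bound $G>0$ on all the gaps. The value of $G$ does not enter our rates.

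The sum of the regrets against $v\in\mathcal Z$ is
$$\mathrm{Reg}^{(t)}(v)=\sum_{i=1}^m\langle F^{(t)}(z^{(t,i)}),z^{(t,i)}-v\rangle .$$
Its maximum over $v$ is the sum $\mathrm{Reg}_x^{(t)}+\mathrm{Reg}_y^{(t)}$ of the external regrets, which equals $m$ times the gap of the average profile. We fix a maximizer $\mathring z^{(t)}$, the optimum in hindsight.

**Task similarity.** Harris et al. use $V_x^2+V_y^2=\min_u\frac1T\sum_t\|\mathring z^{(t)}-u\|^2$. They also use the largest variance $V_{\rm NE}^2$ of a selection of equilibria. We denote the smallest such variance by
$$V_\star^2=\min_{u\in\mathcal Z}\frac1T\sum_{t=1}^T\mathrm{dist}(u,\mathcal Z^{(t,\star)})^2\le V_{\rm NE}^2 .$$

**Definition 2.1.** A sequence of games is *$(\epsilon,V,P)$-similar* if there are $v^{(t)},u^{(t)}\in\mathcal Z$ such that
$$\frac1T\sum_{t=1}^T\mathrm{Gap}^{(t)}(v^{(t)})\le\epsilon,\qquad \frac1T\sum_{t=1}^T\|v^{(t)}-u^{(t)}\|\le V,\qquad \sum_{t=1}^{T-1}\|u^{(t+1)}-u^{(t)}\|\le P .$$

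This definition covers several familiar cases.

- Every sequence is $(0,V_\star,0)$-similar.
- If some selection of equilibria has path length $P$, the sequence is $(0,0,P)$-similar.
- If all but a fraction $p$ of the games share an equilibrium, it is $(0,p\Omega,0)$-similar.
- If $\frac1T\sum_t\|A^{(t)}-\bar A\|\le W$ for some $\bar A$, it is $(W\max_{z\in\mathcal Z}\|z\|^2,0,0)$-similar. To see this, take all comparators equal to an equilibrium of $\bar A$.

## 3 Optimal Meta-Learning Guarantees

We begin with the minimax rate (Section 3.1), then turn to regret (Section 3.2) and monotone games (Section 3.3). The proofs are in Appendices A–C.

### 3.1 The Duality Gap

Define
$$\mathcal R(\epsilon,V,P)=\min\left\{\frac{L\Omega^2}{m},\ \epsilon+\frac{L\Omega}{m}\left(V+\sqrt{\frac{\Omega(\Omega+P)}{T}}\right)\right\}.$$

**Theorem 3.1.** *There are deterministic uncoupled dynamics, independent of $\epsilon$, $V$ and $P$, such that for every $m\ge5$ and every $(\epsilon,V,P)$-similar sequence,*
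$$\frac1T\sum_{t=1}^T\mathrm{Gap}^{(t)}(z^{(t,m)})\ \le\ \frac1T\sum_{t=1}^T\max_{5\le i\le m}\frac im\,\mathrm{Gap}^{(t)}(z^{(t,i)})\ =\ O\big(\mathcal R(\epsilon,V,P)\big).$$

The middle expression controls the whole trajectory. In particular, every round $i\ge5$ has task-averaged gap $O(L\Omega(V_\star+\Omega/\sqrt T)/i)$. For large $T$, accuracy $\delta$ therefore takes $O(1+L\Omega V_\star/\delta)$ rounds. The bound of Harris et al. is of order $(L\Omega V_{\rm NE}/\delta)^2$.

The players cannot locate an equilibrium in $m$ rounds. The next lemma shows that they can find a direction that explains their error, which is all that a meta-learner needs.

**Lemma 3.2.** *There are uncoupled dynamics for a single game with the following property. Started from $z^0\in\mathcal Z$ and stopped after $m\ge5$ rounds, they let each player compute its own part of a vector $g=(g_x,g_y)$, with $\|g_x\|,\|g_y\|\le1$, such that*
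$$\max_{5\le i\le m}\frac im\,\mathrm{Gap}(z^{(i)})\le32\,\mathrm{Gap}(v)+\frac{512L\Omega}{m}\langle g,z^0-v\rangle\qquad\text{for all }v\in\mathcal Z .$$

Learning the initialization thus reduces to online linear optimization with unit gradients, and the regret of the meta-learner is divided by $m$. A different meta-learner gives a faster decay in $T$ when the dimension is fixed.

**Corollary 3.3.** *If $\mathcal X$ and $\mathcal Y$ lie in spaces of dimension at most $d$, there are uncoupled dynamics that satisfy Theorem 3.1 on $(\epsilon,V,0)$-similar sequences with right-hand side*
$$O\left(\epsilon+\frac{L\Omega}{m}\left(V+\frac{\Omega\, d\log(T+1)}{T}\right)\right).$$

**Lower bound.** When the dimension is unrestricted, every term of $\mathcal R$ is necessary.

**Theorem 3.4.** *There is a universal $c>0$ with the following property. For all $L,\Omega>0$, $m,T\ge1$ and $\epsilon,V,P\ge0$, there are strategy sets of dimension $\mathrm{poly}(m,T)$ and a distribution over $(\epsilon,V,P)$-similar sequences such that any algorithm that outputs $\tilde z^{(t)}\in\mathcal Z$ after $m$ rounds of game $t$ has*
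$$\frac1T\sum_{t=1}^T\mathbb E\,\mathrm{Gap}^{(t)}(\tilde z^{(t)})\ge c\,\mathcal R(\epsilon,V,P).$$
*The algorithm may be randomized, control both players, know the distribution, and be given all earlier payoff matrices.*

The term linear in $V$ persists when every game has a unique equilibrium (Remark A.5). So the quadratic lower bound of Harris et al. (2023, Theorem 3.3) is not tight as a function of $V_{\rm NE}$. In particular, $V_x^2+V_y^2$ cannot be replaced by $O(V_{\rm NE}^2)$ in their upper bound.

### 3.2 Regret

Optimistic gradient descent (OGD) starts game $t$ at $z^{(t,0)}=\hat z^{(t,0)}$ and updates
$$z^{(t,i)}=\Pi_{\mathcal Z}\big(\hat z^{(t,i-1)}-\eta F^{(t)}(z^{(t,i-1)})\big),\qquad \hat z^{(t,i)}=\Pi_{\mathcal Z}\big(\hat z^{(t,i-1)}-\eta F^{(t)}(z^{(t,i)})\big).$$
In this subsection only, we follow Harris et al. in giving the players the feedback at $z^{(t,0)}$. Between games we move the initialization part of the way toward the final iterate, as in Reptile (Nichol et al., 2018).

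**Theorem 3.5.** *Let both players run OGD with $\eta=\frac1{3L}$ and $z^{(t+1,0)}=\frac34z^{(t,0)}+\frac14\hat z^{(t,m)}$. Put*
$$D^2=V_x^2+V_y^2+\frac{3\Omega^2}{T},\qquad D_\star^2=V_\star^2+\frac{3\Omega^2}{T}.$$
*Then*
$$\frac1T\sum_{t=1}^T\big(\mathrm{Reg}_x^{(t)}+\mathrm{Reg}_y^{(t)}\big)\le2LD\min\{D,4D_\star\},\qquad \frac1T\sum_{t=1}^T\max\big\{\mathrm{Reg}_x^{(t)},\mathrm{Reg}_y^{(t)}\big\}\le28L\Omega D_\star .$$

The first branch of the minimum is $2L(V_x^2+V_y^2)+6L\Omega^2/T$. Harris et al. have the same leading term, measured on their own run, and the remainder $8L(1+\log T)\Omega^2/T$.

Since $D\le2\Omega$, the second branch gives the algorithm-independent bound $O(L\Omega(V_\star+\Omega/\sqrt T))$. This is optimal by Theorem 3.4 and Remark A.5, applied with $m+1$ rounds to the average profile.

### 3.3 Monotone Games

Now let $\mathcal Z$ be a product of any number of compact convex strategy sets. Let $F^{(t)}$ collect the gradients of the players' losses, and assume that it is monotone and $L$-Lipschitz on $\mathcal Z$. We set $\mathrm{Gap}^{(t)}(z)=\max_{v\in\mathcal Z}\langle F^{(t)}(z),z-v\rangle$, which agrees with the earlier definition in bilinear games.

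**Theorem 3.6.** *For even $m$, there are uncoupled dynamics such that, in every sequence of such games,*
$$\frac1T\sum_{t=1}^T\mathrm{Gap}^{(t)}(z^{(t,m)})\le\frac{4L\Omega}{m}\left(2V_\star+\frac{\Omega}{\sqrt T}\right).$$
*If each player may announce one real number after each game, they can achieve $O(\mathcal R(0,V,P))$ on all $(0,V,P)$-similar sequences.*

Both bounds are optimal up to constants, because bilinear games are monotone.

## 4 Conclusions and Future Research

We have determined the dimension-free minimax rate of meta-learning in bilinear saddle-point problems. Randomization, centralization and access to past games improve it by at most a constant factor.

Several questions remain. Our hard instances live on Euclidean balls. Simplices admit faster single-game rates (Karmarkar et al., 2026), so the answer there may differ. We have not extended the additive $\epsilon$ term to nonbilinear games. Finally, our guarantees assume exact feedback and that all players follow the dynamics.

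## References

- I. Anagnostides, I. Panageas, G. Farina, T. Sandholm (2022). On last-iterate convergence beyond zero-sum games. *ICML*.
- I. Anagnostides, I. Panageas, G. Farina, T. Sandholm (2023). On the convergence of no-regret learning dynamics in time-varying games. *NeurIPS*; arXiv:2301.11241.
- Y. Cai, H. Luo, C.-Y. Wei, W. Zheng (2025). From average-iterate to last-iterate convergence in games: a reduction and its applications. *NeurIPS*.
- Y. Cai, A. Oikonomou, W. Zheng (2024). Accelerated algorithms for constrained nonconvex-nonconcave min-max optimization and comonotone inclusion. *ICML*.
- Y. Cai, W. Zheng (2023). Doubly optimal no-regret learning in monotone games. *ICML*.
- N. Cesa-Bianchi, G. Lugosi (2006). *Prediction, Learning, and Games*.
- C. Daskalakis, A. Deckelbaum, A. Kim (2015). Near-optimal no-regret algorithms for zero-sum games. *Games Econ. Behav.*
- G. Denevi, D. Stamos, M. Pontil (2020). Online parameter-free learning of multiple low variance tasks. arXiv:2007.05732.
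- M. Dereziński, E. Epperly, R. Meyer (2026). The matrix-vector complexity of $Ax=b$. arXiv:2602.04842.
- A. Gilpin, J. Peña, T. Sandholm (2012). First-order algorithm with $O(\ln(1/\epsilon))$ convergence for $\epsilon$-equilibrium in two-person zero-sum games. *Math. Program.*
- K. Harris, I. Anagnostides, G. Farina, M. Khodak, Z. S. Wu, T. Sandholm (2023). Meta-learning in games. *ICLR*; arXiv:2209.14110.
- E. Hazan, A. Agarwal, S. Kale (2007). Logarithmic regret algorithms for online convex optimization. *Mach. Learn.*
- I. Karmarkar, L. O'Carroll, A. Sidford (2026). Solving matrix games with near-optimal matvec complexity. arXiv:2601.02347.
- M. Khodak, M.-F. Balcan, A. Talwalkar (2019). Adaptive gradient-based meta-learning methods. *NeurIPS*.
- S. Lee, D. Kim (2021). Fast extra gradient methods for smooth structured nonconvex-nonconcave minimax problems. *NeurIPS*.
- W. Mao et al. (2023). Multi-agent meta-reinforcement learning: sharper convergence rates with task similarity. *NeurIPS*.
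- Y. Nesterov (2005). Smooth minimization of non-smooth functions. *Math. Program.*
- A. Nichol, J. Achiam, J. Schulman (2018). On first-order meta-learning algorithms. arXiv:1803.02999.
- Y. Ouyang, Y. Xu (2021). Lower complexity bounds of first-order methods for convex-concave bilinear saddle-point problems. *Math. Program.*
- A. Rakhlin, K. Sridharan (2013). Optimization, learning, and games with predictable sequences. *NeurIPS*.
- S. Sakaue, T. Oki (2023). Rethinking warm-starts with predictions. arXiv:2302.00928.
- S. Sakaue, T. Tsuchiya, H. Bao, T. Oki (2025). Online inverse linear optimization: efficient logarithmic-regret algorithm, robustness to suboptimality, and lower bound. *NeurIPS*.
- D. Sychrovský, M. Schmid, M. Šustr, M. Bowling (2025). Meta-learning in self-play regret minimization. arXiv:2504.18917.
- P. Tseng (2008). On accelerated proximal gradient methods for convex-concave optimization. Manuscript.
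- L. Zhang, S. Lu, Z.-H. Zhou (2018). Adaptive online learning in dynamic environments. *NeurIPS*.
- M. Zhang, P. Zhao, H. Luo, Z.-H. Zhou (2022). No-regret learning in time-varying zero-sum games. *ICML*.
- M. Zinkevich (2003). Online convex programming and generalized infinitesimal gradient ascent. *ICML*.

## A Proofs from Section 3.1: The Duality Gap

### A.1 The Base Learner

We fix one game and drop the index $t$. To *query* a profile $q$ means that each player learns its component of $F(q)$. To *evaluate* $z=(x,y)$ means to query $z$, and then to query the profile $(b_x,b_y)$ of best responses to $z$. After these two rounds both players know the gap, since
$$\mathrm{Gap}(z)=\langle x,Ab_y\rangle-\langle b_x,Ay\rangle=\langle b_y,A^\top x\rangle-\langle y,A^\top b_x\rangle .$$

**Algorithm 1** (initialization $z^0=(x^0,y^0)$).

*Opening (rounds 1–4).* Here each queried profile is played directly. Evaluate $z^0$, obtaining best responses $(b_x,b_y)$. Choose
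$$x^+\in\arg\min_{x\in\mathcal X}\big\{\langle Ab_y,x\rangle+L\Omega\|x-x^0\|\big\},\qquad y^+\in\arg\min_{y\in\mathcal Y}\big\{-\langle A^\top b_x,y\rangle+L\Omega\|y-y^0\|\big\}.$$
Evaluate $c_0=(x^+,y^+)$.

*Stage $j=0,1,\dots$* Let $\delta_j=\mathrm{Gap}(c_j)$. If $\delta_j=0$, play $c_j$ in all remaining rounds. Otherwise set $\mu=\delta_j/(2\Omega^2)$ and $w_0=\bar z_0=z^0$. For $k=1,2,\dots$, put $\tau_k=\frac2{k+1}$ and $\lambda_k=\frac{k\mu}{2L^2}$, and perform this four-round iteration.

1. Query $q_k=(1-\tau_k)\bar z_{k-1}+\tau_kw_{k-1}$.
2. Query $r_k=\Pi_{\mathcal Z}(z^0-F(q_k)/\mu)$.
3. Set $w_k=\Pi_{\mathcal Z}\big(z^0-\sum_{l\le k}\lambda_lF(r_l)\big)$, and evaluate $\bar z_k=(1-\tau_k)\bar z_{k-1}+\tau_kw_k$.
4. If $\mathrm{Gap}(\bar z_k)\le\delta_j/2$, set $c_{j+1}=\bar z_k$ and start stage $j+1$. Otherwise the iteration *fails*.

During stage $j$, the players query $q$ by playing $(1-\sigma)c_j+\sigma q$, where $\sigma=\delta_j/G\in(0,1]$.

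Each player already knows its part of $F(c_j)$, so it recovers its part of $F(q)$ by linearity. All projections split between the players, and both know the outcome of step 4. The algorithm is therefore uncoupled.

Let $k_j$ be the number of failed iterations of stage $j$ that are completed by round $m$. Taking the maximum over all stages started, define
$$H=\max_j\,(k_j+1)\delta_j .$$

**Claim A.1.** *For $5\le i\le m$, we have $\mathrm{Gap}(z^{(i)})\le32H/i$.*

*Proof.* Let round $i$ belong to stage $J$. We may assume $\delta_J>0$. The round lies in the $n$-th iteration overall, where $n=\lceil i/4\rceil-1\ge i/8$. Since $\delta_{j+1}\le\delta_j/2$,
$$n\le\sum_{j\le J}(k_j+1)\le H\sum_{j\le J}\frac1{\delta_j}\le\frac{2H}{\delta_J}.$$
By convexity, $\mathrm{Gap}(z^{(i)})\le\delta_J+\sigma G=2\delta_J\le4H/n\le32H/i$. ∎

### A.2 Extracting a Direction

Let $\nu$ be the value of the game, and put
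$$f(x)=\max_{y\in\mathcal Y}x^\top Ay-\nu,\qquad h(y)=\nu-\min_{x\in\mathcal X}x^\top Ay .$$
Then $f,h\ge0$ and $\mathrm{Gap}(x,y)=f(x)+h(y)$. For a stage with parameter $\mu$, define
$$f_\mu(x)=\max_{y\in\mathcal Y}\Big\{x^\top Ay-\tfrac\mu2\|y-y^0\|^2\Big\}-\nu,\qquad h_\mu(y)=\nu+\max_{x\in\mathcal X}\Big\{-x^\top Ay-\tfrac\mu2\|x-x^0\|^2\Big\}.$$
These functions are convex, and
$$f-\tfrac\mu2\Omega_{\mathcal Y}^2\le f_\mu\le f,\qquad h-\tfrac\mu2\Omega_{\mathcal X}^2\le h_\mu\le h. \tag{1}$$
Their gradients are $A\,\Pi_{\mathcal Y}(y^0+A^\top x/\mu)$ and $-A^\top\Pi_{\mathcal X}(x^0-Ay/\mu)$, which are $(L^2/\mu)$-Lipschitz. At $q_k$, these gradients are the two components of $F(r_k)$.

Write $\bar z_k=(\bar x_k,\bar y_k)$, $z^0-w_k=(\Delta_{x,k},\Delta_{y,k})$ and $\Lambda_k=\sum_{l\le k}\lambda_l=\frac{k(k+1)\mu}{4L^2}$.

**Claim A.2.** *For every iteration $k$ of the stage and every $x\in\mathcal X$,*
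$$\Lambda_kf(x)+\langle\Delta_{x,k},x^0-x\rangle\ge\Lambda_kf_\mu(\bar x_k)+\tfrac12\|\Delta_{x,k}\|^2 .$$
*The analogous inequality holds for $h$ on $\mathcal Y$.*

*Proof.* In this proof, $q_k$ and $w_k$ denote their $x$-components. Let $\ell_k$ be the linearization of $f_\mu$ at $q_k$, so that $\ell_k\le f_\mu\le f$. The point $w_k$ minimizes over $\mathcal X$ the 1-strongly convex function
$$\psi_k(x)=\tfrac12\|x-x^0\|^2+\sum_{l\le k}\lambda_l\ell_l(x).$$

We first show by the standard induction that $\psi_k(w_k)\ge\Lambda_kf_\mu(\bar x_k)$. Both sides vanish for $k=0$. For $k\ge1$,
$$\begin{aligned}
\psi_k(w_k)&\ge\psi_{k-1}(w_{k-1})+\tfrac12\|w_k-w_{k-1}\|^2+\lambda_k\ell_k(w_k)\\
&\ge\Lambda_{k-1}\ell_k(\bar x_{k-1})+\lambda_k\ell_k(w_k)+\tfrac12\|w_k-w_{k-1}\|^2\\
&=\Lambda_k\ell_k(\bar x_k)+\tfrac1{2\tau_k^2}\|\bar x_k-q_k\|^2\ \ge\ \Lambda_kf_\mu(\bar x_k).
\end{aligned}$$
The equality uses $\lambda_k=\tau_k\Lambda_k$. The last step uses smoothness and $\tau_k^{-2}\ge\Lambda_kL^2/\mu$.

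By first-order optimality of $w_k$,
$$\Lambda_kf(x)\ge\sum_{l\le k}\lambda_l\ell_l(x)\ge\sum_{l\le k}\lambda_l\ell_l(w_k)+\langle\Delta_{x,k},x-w_k\rangle=\psi_k(w_k)+\tfrac12\|\Delta_{x,k}\|^2+\langle\Delta_{x,k},x-x^0\rangle .$$
Combining the two bounds proves the claim. ∎

*Proof of Lemma 3.2.* We construct $g$ such that, for all $v=(x,y)\in\mathcal Z$,
$$H\le m\,\mathrm{Gap}(v)+16L\Omega\langle g,z^0-v\rangle . \tag{2}$$
Together with Claim A.1, this proves the lemma. For Corollary 3.3, we also show
$$-H\le m\,\mathrm{Gap}(v)+16L\Omega\langle g_x,x^0-x\rangle,\quad\text{and likewise for }y. \tag{3}$$
Let $j$ be the first stage with $(k_j+1)\delta_j=H$. Both players can identify it.

*Case 1: $k_j=0$.* Since $\delta_j\le\delta_0$, we must have $j=0$. Hence $H=f(x^+)+h(y^+)$.

Let $\ell(x)=x^\top Ab_y-\nu$, where $b_y$ is the best response to $x^0$ from the opening. For all $x$ and $y$,
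$$x^\top A(y-b_y)\le(x-x^0)^\top A(y-b_y)\le L\Omega\|x-x^0\|.$$
Thus $\ell(x)\le f(x)\le\ell(x)+L\Omega\|x-x^0\|$. By the minimax theorem, there is $e_x$ with $\|e_x\|\le1$ such that
$$\min_{x\in\mathcal X}\big\{\ell(x)+L\Omega\|x^0-x\|\big\}=\min_{x\in\mathcal X}\big\{\ell(x)+L\Omega\langle e_x,x^0-x\rangle\big\}.$$
Finding $e_x$ requires only $\mathcal X$, $x^0$ and $Ab_y$. The left side is attained at $x^+$, so
$$0\le f(x^+)\le f(x)+L\Omega\langle e_x,x^0-x\rangle\qquad\text{for all }x\in\mathcal X .$$
Define $e_y$ symmetrically. Then $g=(e_x,e_y)/16$ satisfies (2) and (3).

*Case 2: $k:=k_j\ge1$.* We use the failed iteration $k$ of stage $j$. Put
$$e_x=\frac{2L\Omega}{k\delta_j}\Delta_{x,k},\qquad \alpha_x=(k+1)f_\mu(\bar x_k),$$
and define $e_y,\alpha_y$ symmetrically. We have $\mathrm{Gap}(\bar z_k)>\delta_j/2$ and $\mu\Omega^2/2=\delta_j/4$. Hence (1) and $f,h\ge0$ give
$$\alpha_x+\alpha_y\ge H/4,\qquad \min\{\alpha_x,0\}+\min\{\alpha_y,0\}\ge-H/4 . \tag{4}$$

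Multiply Claim A.2 by $(k+1)/\Lambda_k=8L^2\Omega^2/(k\delta_j)$, and use $k\delta_j\ge H/2$. This yields
$$(k+1)f(x)+4L\Omega\langle e_x,x^0-x\rangle\ge\alpha_x+\tfrac H2\|e_x\|^2 .$$
Each player now clips its own vector. Let $\theta_x=1/\max\{1,\|e_x\|\}$ and $g_x=\theta_xe_x$, and likewise for $y$. Multiplying by $\theta_x\le1$ and using $f\ge0$,
$$(k+1)f(x)+4L\Omega\langle g_x,x^0-x\rangle\ge\theta_x\alpha_x+\tfrac H2\theta_x\|e_x\|^2 . \tag{5}$$

Add (5) to its analogue for $y$.

- If $\theta_x=\theta_y=1$, the right side is at least $H/4$, by the first part of (4).
- If, say, $\theta_x<1$, then $\theta_x\|e_x\|^2=\|e_x\|>1$. By the second part of (4), the right side is at least $H/2-H/4=H/4$.

The opening and these $k$ iterations take $4(k+1)\le m$ rounds. Multiplying the sum by $4$ therefore gives (2). The right side of (5) alone is at least $-H/4$, which gives (3). ∎

### A.3 Learning the Initialization

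The next lemma is due to Zinkevich (2003) and Zhang et al. (2018). We include a proof with the constants we use.

**Lemma A.3.** *Let $\mathcal C$ be compact and convex, with diameter at most $\Omega$. Let $u_1,\dots,u_T\in\mathcal C$ have path length $P$.*

*(a) If $w_1\in\mathcal C$ and $w_{t+1}=\Pi_{\mathcal C}(w_t-\gamma g_t)$, then*
$$\sum_t\langle g_t,w_t-u_t\rangle\le\frac{\Omega(\Omega+2P)}{2\gamma}+\frac\gamma2\sum_t\|g_t\|^2 .$$

*(b) There is a deterministic online algorithm, independent of $P$, such that $\sum_t\langle g_t,w_t-u_t\rangle\le2\sqrt{T\Omega(\Omega+2P)}$ whenever all $\|g_t\|\le1$.*

*Proof.* For (a), sum the inequalities
$$2\gamma\langle g_t,w_t-u_t\rangle\le\|w_t-u_t\|^2-\|w_{t+1}-u_t\|^2+\gamma^2\|g_t\|^2,$$
and use $\|w_{t+1}-u_{t+1}\|^2-\|w_{t+1}-u_t\|^2\le2\Omega\|u_{t+1}-u_t\|$.

For (b), run (a) with $\gamma_j=2^j\Omega/\sqrt T$ for each integer $0\le j\le\log_2T$. Average these copies by exponential weights, with prior $\pi_j\propto2^{-j}$ and rate $\lambda=2/(\Omega\sqrt T)$. Each round's losses lie in an interval of length $\Omega$. The regret to copy $j$ is therefore at most $\ln(1/\pi_j)/\lambda+\lambda T\Omega^2/8$ (Cesa-Bianchi and Lugosi, 2006, Chapter 2).

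Let $\kappa=\sqrt{1+2P/\Omega}\in[1,T]$, and choose $j$ with $2^j\le\kappa<2^{j+1}$. Since $\pi_j\ge2^{-j-1}$ and $j+1\le\kappa$, the regret to copy $j$ is at most $\frac34\kappa\Omega\sqrt T$. By (a), that copy has regret at most $\frac54\kappa\Omega\sqrt T$. ∎

*Proof of Theorem 3.1.* In each game the players run Algorithm 1. Each player chooses its part of the initialization $z^{(t,0)}$ by Lemma A.3(b), applied to its parts of the vectors $g^{(t)}$ from Lemma 3.2. For the comparators of Definition 2.1,
$$\frac1T\sum_t\langle g^{(t)},z^{(t,0)}-v^{(t)}\rangle\le4\sqrt{\frac{\Omega(\Omega+2P)}{T}}+\sqrt2\,V .$$
Averaging Lemma 3.2 over $t$, with $v=v^{(t)}$, gives the second term in the minimum that defines $\mathcal R$. Every sequence is also $(0,\Omega,0)$-similar, which gives the first term. ∎

*Proof of Corollary 3.3.* Use the online Newton step as the meta-learner. Sakaue et al. (2025) use it in a similar way for inverse optimization. Let $u=(u_x,u_y)$ be the fixed center, and put $\rho_{x,t}=\langle g_x^{(t)},x^{(t,0)}-u_x\rangle$. With parameter $1/(4\Omega)$ and the identity as initial matrix, the analysis of Hazan et al. (2007) gives
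$$\sum_t\rho_{x,t}\le\frac1{8\Omega}\sum_t\rho_{x,t}^2+3\Omega d\ln(T+1).$$
Write $\rho^-=\max\{-\rho,0\}$. For $|\rho|\le\Omega$, we have $\rho^2\le\Omega(\rho+2\rho^-)$. Hence
$$\sum_t\rho_{x,t}\le\tfrac27\sum_t\rho_{x,t}^-+4\Omega d\ln(T+1),$$
and likewise for $y$.

Put $E_t=m\,\mathrm{Gap}^{(t)}(v^{(t)})+32L\Omega\|v^{(t)}-u\|$, and let $H_t$ be the value of $H$ in game $t$. By (2), $H_t\le E_t+16L\Omega(\rho_{x,t}+\rho_{y,t})$. By (3), both $16L\Omega\rho_{x,t}^-$ and $16L\Omega\rho_{y,t}^-$ are at most $H_t+E_t$. Therefore
$$\sum_tH_t\le\sum_tE_t+\tfrac47\sum_t(H_t+E_t)+128L\Omega^2d\ln(T+1).$$
Rearrange and apply Claim A.1. ∎

### A.4 Lower Bounds

We first show that $m$ rounds cannot follow a chain of $n=m+1$ random rotations. Let $U_1,\dots,U_n$ be independent Haar-distributed orthogonal $N\times N$ matrices, where $N>2m$. Fix a unit vector $b_0$, and put $b_j=U_jb_{j-1}$.

**Lemma A.4.** *Consider a deterministic algorithm with $m$ adaptive rounds. In each round it chooses a pair of vectors $(p,q)$ for every $j$, and then receives all the answers $U_jp$ and $U_j^\top q$. If its output satisfies $\|x\|\le1$, then $\mathbb E\langle b_n,x\rangle^2\le n^2/(N-2m)$.*

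*Proof.* For $0\le j\le m$, let $W_j$ be the span of the vectors $p$ and $U_{j+1}^\top q$ over the queries to $U_{j+1}$ in the first $j$ rounds. Thus $W_0=\{0\}$ and $\dim W_j\le2j$. Let $W_n=\mathrm{span}(x)$.

Fix $1\le j\le n$. Condition on all $U_l$ with $l\ne j$, and on the transcript of the first $j-1$ rounds. This determines $b_{j-1}$, the subspace $W_{j-1}$, and the restriction of $U_j$ to $W_{j-1}$. It also determines $W_j$. Indeed, for $j\le m$ it fixes the queries of round $j$ and the matrix $U_{j+1}$, and for $j=n$ it fixes the output.

Conditionally, $U_j$ restricts to a uniformly random isometry from $W_{j-1}^\perp$ to $(U_jW_{j-1})^\perp$. This follows by induction over the queries. Each query is fixed given the earlier answers, and a uniform isometry, conditioned on the image or preimage of one fixed vector, remains uniform between the orthogonal complements.

Hence $b_j=U_j\Pi_{W_{j-1}}b_{j-1}+\zeta$. The first term is fixed by the conditioning. The vector $\zeta$ is uniform on a centered sphere of radius at most $1$, in a subspace of dimension at least $N-2m$. The cross term has mean zero, so
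$$\mathbb E\|\Pi_{W_j}b_j\|^2\le\mathbb E\|\Pi_{W_{j-1}}b_{j-1}\|^2+\frac{\mathbb E\dim W_j}{N-2m}.$$
Sum over $j$, and use $\sum_j\dim W_j\le m(m+1)+1\le n^2$. ∎

*Proof of Theorem 3.4.* By scaling, we may take $L=2$ and $\Omega=2\sqrt2$. Let $s\in[T^{-1/2},1]$ be chosen below. Put $\beta=s/(n+1)$ and $N=2m+\lceil16n^2/\beta^2\rceil$.

*The games.* Let $\mathcal B$ be the unit ball in dimension $T(n+1)N$. Set $\mathcal X=\{1\}\times\mathcal B$ and $\mathcal Y=\mathcal B$. Split the coordinates of $\mathcal B$ into $T$ blocks, each consisting of $n+1$ vectors in $\mathbb R^N$.

Game $t$ uses fresh rotations. It involves only the constant coordinate $\xi=1$ and the $t$-th blocks $(x_0,\dots,x_n)$ and $(y_0,\dots,y_n)$. Its payoff is $\sum_{j=0}^n\langle y_j,r_j(x)\rangle$, where
$$r_0(x)=\frac{x_0}{\sqrt n}-\beta\xi b_0,\qquad r_j(x)=x_j-U_jx_{j-1}\quad(1\le j\le n).$$
As a linear map of $(\xi,x_0,\dots,x_n)$, $r$ is a difference of two maps of norm at most $1$. So $\|A^{(t)}\|\le2$.

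The block $x_j^\star=\beta\sqrt n\,b_j$ solves $r=0$ and has norm $\beta\sqrt{n(n+1)}<s\le1$. It follows that
$$\mathrm{Gap}^{(t)}(x,y)\ge\|r(x)\|=\mathrm{Gap}^{(t)}(x,0).$$

*Each game is hard.* Since $U_j^\top b_j=b_{j-1}$, the following sum telescopes:
$$\langle b_0,r_0(x)\rangle+\frac1{\sqrt n}\sum_{j=1}^n\langle b_j,r_j(x)\rangle=\frac{\langle b_n,x_n\rangle}{\sqrt n}-\beta .$$
By Cauchy–Schwarz, $\sqrt2\,\|r(x)\|\ge\beta-|\langle b_n,x_n\rangle|$.

Fix the algorithm's random seed and all earlier games. The feedback in one round is determined by the vectors $U_jx_{j-1}$ and $U_j^\top y_j$, so Lemma A.4 applies. For the output, it gives $\mathbb E|\langle b_n,x_n\rangle|\le\beta/4$. Thus
$$\mathbb E\,\mathrm{Gap}^{(t)}(\tilde z^{(t)})\ge\frac{3\beta}{4\sqrt2}\ge\frac{s}{2(m+2)}. \tag{6}$$

*The games are similar.* Let $o$ be the center of $\mathcal Z$. Each of the following values of $s$ makes every realization $(\epsilon,V,P)$-similar.

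1. $s=\min\{1,(m+2)\epsilon\}$. Take $v^{(t)}=u^{(t)}=o$, whose gap is $\beta\le\epsilon$.
2. $s=\min\{1,V\}$. Take $u^{(t)}=o$. Let $v^{(t)}$ be the equilibrium with $x^\star$ in block $t$, zeros in the other blocks, and $y=0$.
3. $s=B^{-1/2}$, where $B=\lceil T/K\rceil$ and $K=\min\{T,1+\lfloor P/2\rfloor\}$. Split the games into at most $K$ consecutive windows of length at most $B$. Within a window, let $v^{(t)}=u^{(t)}$ have the solutions $x^\star$ in the window's blocks, zeros in the other blocks, and $y=0$. This point is feasible because $Bs^2=1$, and it is an equilibrium of every game in the window. The path length is at most $2(K-1)\le P$.

Take the largest of these three values. The third is at least $T^{-1/2}$ and at least $\sqrt{K/(2T)}$, and $K\ge\min\{T,(P+2)/4\}$. Hence $s$ is at least a universal constant times
$$\min\big\{1,\ m\epsilon+V+\sqrt{(1+P)/T}\big\}.$$
The theorem now follows from (6). ∎

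**Remark A.5.** Choice 2 gives $V_\star\le V$, and choice 3 with $P=0$ gives $V_\star=0$. So the lower bound $c\,\mathcal R(0,V,0)$ also holds under the constraint $V_\star\le V$.

For the term linear in $V$, one block suffices. Take $s=\min\{1,V\}>0$, and reuse the block in every game with fresh rotations. Then (6) still holds, in a dimension independent of $T$. The affine map $r$ is now invertible, and its zero is interior to $\mathcal B$. Each game therefore has the unique equilibrium $(x^\star,0)$, and $V_{\rm NE}\le V$.

## B Proofs from Section 3.2: Regret

We start from the analysis of OGD by Rakhlin and Sridharan (2013), but keep the final distance term that is usually discarded. The step from path lengths to individual regrets follows Anagnostides et al. (2022).

*Proof of Theorem 3.5.* Fix a game and drop the index $t$. Put
$$a_i=\|z^{(i)}-\hat z^{(i-1)}\|,\qquad b_i=\|z^{(i)}-\hat z^{(i)}\|,\qquad S=\sum_{i=1}^m(a_i^2+b_i^2),$$
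and note that $b_0=0$. The optimality conditions of the two projections give, for every $v\in\mathcal Z$,
$$\begin{aligned}2\eta\langle F(z^{(i)}),z^{(i)}-v\rangle\le{}&\|\hat z^{(i-1)}-v\|^2-\|\hat z^{(i)}-v\|^2-a_i^2-b_i^2\\&+2\eta\langle F(z^{(i)})-F(z^{(i-1)}),z^{(i)}-\hat z^{(i)}\rangle .\end{aligned} \tag{7}$$
The last term is at most
$$\tfrac23(a_i+b_{i-1})b_i\le\tfrac13\big(\tfrac52a_i^2+\tfrac75b_i^2+b_{i-1}^2\big),$$
so its sum over $i$ is at most $\frac56S$. With $g=z^{(0)}-\hat z^{(m)}$, summing (7) yields
$$\mathrm{Reg}(v)+\tfrac L4S\le\tfrac{3L}2\big(2\langle g,z^{(0)}-v\rangle-\|g\|^2\big). \tag{8}$$
Inequality (7) also holds for each player separately. Dropping its terms $-a_i^2-b_i^2$ gives
$$\max\{\mathrm{Reg}_x,\mathrm{Reg}_y\}\le3L\Omega\|g\|+\tfrac54LS . \tag{9}$$

The update between games is $z^{(t+1,0)}=z^{(t,0)}-\frac14g^{(t)}$. Take any $u,v^{(1)},\dots,v^{(T)}\in\mathcal Z$, and put
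$$\Gamma^2=\frac1T\sum_t\|g^{(t)}\|^2,\qquad Q^2=\frac1T\sum_t\|v^{(t)}-u\|^2 .$$
Combine (8) with Lemma A.3(a), for $\gamma=1/4$ and $P=0$, and apply Cauchy–Schwarz. This gives
$$\frac1T\sum_t\Big(\mathrm{Reg}^{(t)}(v^{(t)})+\tfrac L4S^{(t)}\Big)\le\frac{3L}2\Big(\frac{4\Omega^2}T+2\Gamma Q-\tfrac34\Gamma^2\Big)\le2L\Big(Q^2+\frac{3\Omega^2}T\Big). \tag{10}$$

Let the equilibria $z^{(t,\star)}$ and the center $u^\star$ attain $V_\star$. Let $\mathring u$ be the mean of the $\mathring z^{(t)}$. The function $\mathrm{Reg}^{(t)}(\cdot)$ is affine, and it is nonnegative at equilibria. For $\theta\in(0,1]$, apply (10) with
$$v^{(t)}=(1-\theta)z^{(t,\star)}+\theta\mathring z^{(t)},\qquad u=(1-\theta)u^\star+\theta\mathring u .$$
Since $\sqrt{Q^2+3\Omega^2/T}$ is jointly convex in the comparators,
$$\frac\theta T\sum_t\big(\mathrm{Reg}_x^{(t)}+\mathrm{Reg}_y^{(t)}\big)\le2L\big((1-\theta)D_\star+\theta D\big)^2 .$$
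Taking $\theta=1$ gives $2LD^2$. If $D\ge D_\star$, taking $\theta=D_\star/D$ gives $8LDD_\star$. This proves the first bound.

For the second, use (10) with $v^{(t)}=z^{(t,\star)}$ and $u=u^\star$. It gives $\frac1T\sum_tS^{(t)}\le8D_\star^2$. Its middle expression is nonnegative, so $\Gamma\le\frac43(V_\star+D_\star)\le\frac83D_\star$. Averaging (9) yields $8L\Omega D_\star+10LD_\star^2$. This is at most $28L\Omega D_\star$, because $D_\star\le2\Omega$. ∎

## C Proofs from Section 3.3: Monotone Games

The base learner and its potential are those of the fast extragradient method (Lee and Kim, 2021; Cai et al., 2024). We project the trial point so that it can be played.

*Proof of Theorem 3.6.* Fix a game with initialization $z^0$. Let $w_0=z^0$ and $p_0=0$. For $k=1,\dots,K=m/2$, set
$$\begin{aligned}
q_k&=\tfrac1kz^0+\tfrac{k-1}kw_{k-1},&\tilde w_k&=\Pi_{\mathcal Z}\big(q_k-\tfrac{k-1}{kL}p_{k-1}\big),\\
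w_k&=\Pi_{\mathcal Z}\big(q_k-\tfrac1LF(\tilde w_k)\big),\quad&p_k&=F(w_k)-F(\tilde w_k)+L(q_k-w_k).
\end{aligned}$$
The players play $\tilde w_k$ in round $2k-1$ and $w_k$ in round $2k$. All updates split among the players.

The vector $p_k-F(w_k)$ lies in the normal cone of $\mathcal Z$ at $w_k$. With monotonicity, this has three consequences:

- $\mathrm{Gap}(w_k)\le\Omega\|p_k\|$;
- $\langle p_k,w_k-z^\star\rangle\ge0$ for every equilibrium $z^\star$;
- $\langle p_k-p_{k-1},w_k-w_{k-1}\rangle\ge0$ for $k\ge2$.

Put $s_k=L(q_k-w_k)$. Since $F$ is $L$-Lipschitz and projection is nonexpansive,
$$\|p_k-s_k\|\le L\|w_k-\tilde w_k\|\le\big\|s_k-\tfrac{k-1}kp_{k-1}\big\|.$$
Squaring and multiplying by $k^2/(2L)$ gives
$$\frac{k^2\|p_k\|^2-(k-1)^2\|p_{k-1}\|^2}{2L}\le\big\langle kp_k-(k-1)p_{k-1},\ k(q_k-w_k)\big\rangle .$$
We have
$$k(q_k-w_k)=(z^0-w_k)-(k-1)(w_k-w_{k-1})=(z^0-w_{k-1})-k(w_k-w_{k-1}).$$
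By the third consequence, the inner product is therefore at most
$$k\langle p_k,z^0-w_k\rangle-(k-1)\langle p_{k-1},z^0-w_{k-1}\rangle .$$
Summing over $k$ gives $\frac K{2L}\|p_K\|^2\le\langle p_K,z^0-w_K\rangle$. With $g=\frac K{2L}p_K$, the first two consequences yield
$$\|g\|^2\le\langle g,z^0-z^\star\rangle\quad\text{for every equilibrium }z^\star,\qquad \mathrm{Gap}(w_K)\le\frac{4L\Omega}m\|g\| . \tag{11}$$

Set $z^{(t+1,0)}=\Pi_{\mathcal Z}(z^{(t,0)}-g^{(t)})$ and $\Gamma^2=\frac1T\sum_t\|g^{(t)}\|^2$. By (11), Lemma A.3(a) and Cauchy–Schwarz,
$$\Gamma^2\le\frac{\Omega^2}{2T}+\frac{\Gamma^2}2+\Gamma V_\star .$$
Hence $\Gamma\le2V_\star+\Omega/\sqrt T$, and the first claim follows from (11).

For the second claim, each player announces the norm of its part of $g$, so that all can normalize it. For $g\ne0$, (11) gives
$$\mathrm{Gap}(w_K)\le\frac{4L\Omega}m\left\langle\frac g{\|g\|},\,z^0-z^\star\right\rangle .$$
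Each player feeds its part of $g/\|g\|$, or zero if $g=0$, to the algorithm of Lemma A.3(b). The bound then follows as in the proof of Theorem 3.1. ∎
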